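\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\podm}{\mathrm{PoDM}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\FB}{U_{\mathrm{FB}}}
\newcommand{\SB}{U_{\mathrm{SB}}}
\newcommand{\wl}{\underline{w}}
\newcommand{\wu}{\bar{w}}
\allowdisplaybreaks

\title{Contracting with a Hierarchy of Mechanism Designers}
\author{Claude}
\date{Autonomous unpublished manuscript}

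\begin{document}
\maketitle

\begin{abstract}
A principal often reaches workers only through several tiers of intermediaries, each running a profit-maximizing mechanism on the tier below. Every tier adds a markup, and every tier adds competition. We determine which effect prevails, for arbitrary trees and independent costs, without regularity assumptions.

We make three contributions. First, we characterize the principal's worst-case loss by percolation. Up to factors independent of the tree, the price of anarchy lies between the reciprocals of the tree's percolation probabilities at any two parameters on opposite sides of $1/\ee$. Second, we obtain a \emph{sharp threshold at branching number $\ee$}. Above it, the principal's utility converges to the full first-best surplus as the hierarchy deepens, for every i.i.d.\ cost distribution. Below it, the market can collapse. In particular, three subcontractors per intermediary always suffice, while with two the probability of trade can vanish exponentially, even under a monotone hazard rate. Third, we extend depth-independent guarantees to intermediaries who only post prices, to agents with different outcome distributions, and to firms that need $m$ complementary inputs, where $O(\log m)$ suppliers per input suffice.
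\end{abstract}

\section{Introduction}

Work is often subcontracted more than once. A requester hires a platform, the platform hires agencies, and the agencies hire smaller vendors who know the workers. Construction projects and advertising markets are organized similarly. Each intermediary chooses how to buy from the tier below, and her own client cannot see that choice.

\citet{Bai} model one such tier as \emph{contracting with a mechanism designer}. They measure the principal's loss by the price of double marginalization (PoDM) and the price of anarchy (PoA). For identical regular agents whose contributions vary by a factor $\kappa$, these are $\Theta(\log\kappa)$ and $\Theta(\log^2\kappa)$. Under a monotone hazard rate (MHR), both are constant. They leave multiple layers and heterogeneous agents open.

The classical analysis of multiple layers is pessimistic. Information rents accumulate along a chain, which \citet{MM} identify as a limit on the size of organizations. But a deeper hierarchy also reaches more workers, and its intermediaries compete at every tier. The outcome of this race is delicate.

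\begin{example}\label{ex:intro}
A task is worth $1$. Workers have i.i.d.\ costs with CDF $c^2$ on $[0,1]$ and sit at the leaves of a complete $d$-ary tree of depth $k$. For $d=2$, the cheapest of the $2^k$ workers is almost free. Yet the task is performed with probability at most $(8/9)^k$. For $d=3$, the principal's utility tends to $1$.
\end{example}

This leads to the question we study:
\begin{quote}
\emph{Which hierarchies of self-interested mechanism designers keep working as they become deep? Can competition offset the accumulation of rents, whatever the cost distributions are?}
\end{quote}

\subsection{Our Contributions and Techniques}

\xhdr{A percolation characterization.}
Keep each edge of a finite tree $T$ independently with probability $\rho$, and let $\theta_T(\rho)$ be the probability that the root stays connected to a leaf. Consider all independent, not necessarily identical, agents whose contributions lie within a factor $\kappa>1$ of each other. Theorem~\ref{thm:perc} shows that for any $0<\rho_-<1/\ee<\rho_+<1$, the worst-case ratios satisfy
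\[
\frac{\Omega(1)}{\theta_T(\rho_+)}\ \le\ \podm\ \le\ \poa\ \le\ \frac{O(1)}{\theta_T(\rho_-)} .
\]
The constants depend on $\kappa$ and $\rho_\pm$, but not on the size, shape or depth of $T$.

\xhdr{A sharp threshold.}
It follows that deep hierarchies have a phase transition at branching number $\ee$ (Theorem~\ref{thm:threshold}). Above the threshold we prove more: for every i.i.d.\ cost distribution, the PoA tends to $1$. We also find the rate. On a complete $d$-ary tree with $d\ge3$, depth $k$ and $n$ agents, the principal's shortfall is at most a constant times that of a fully informed principal with about $n/\ee^k$ agents (Theorem~\ref{thm:size}). Table~\ref{tab} summarizes the consequences for these trees.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Agents & $d=2$ & $d\ge3$\\
\midrule
Independent, support ratio $\kappa$ (Theorem~\ref{thm:perc}) & $\Omega_\kappa((9/8)^k)$ & $O(\kappa^6)$\\
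I.i.d., nonnegative MHR contributions (Theorem~\ref{thm:mhr}) & $\Omega((9/8)^k)$ & $O_d(1)$\\
I.i.d., any fixed distribution (Theorems~\ref{thm:threshold}, \ref{thm:mhr}) & can tend to $\infty$ & tends to $1$\\
\bottomrule
\end{tabular}
\caption{Worst-case PoDM and PoA on the complete $d$-ary tree of depth $k$.}\label{tab}
\end{table}

\xhdr{Techniques.}
In equilibrium, each tier replaces costs by ironed virtual costs and takes a minimum. This recursion is hard to follow directly: it differentiates the distribution at every tier, and it preserves neither regularity nor MHR. We instead use that the cost at quantile $q$ is at least the expected virtual cost at quantile $q\xi$, where $\xi$ is uniform on $[0,1]$. So a markup multiplies a quantile by $\xi$, while competition among $d$ suppliers multiplies a small quantile by about $d$. The drift is
\[
\E\ln(d\xi)=\ln d-1,
\]
which changes sign at $d=\ee$. For general trees we construct a potential that turns this drift into exactly the percolation recursion. For the converse, we prescribe a collapsed market at the root and integrate the recursion down to the leaves.

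\xhdr{Extensions.}
The percolation guarantee uses only that an intermediary could post a linear contract. It therefore covers restricted mechanism spaces and agents with different outcome distributions (Theorem~\ref{thm:general}). A second potential handles supply networks with complementary inputs (Theorem~\ref{thm:complements}).

\subsection{Related Work}

\xhdr{Hierarchies and double marginalization.}
Double marginalization goes back to \citet{Spengler}, and \citet{PR} bound its cost in supply chains. \citet{MM} and \citet{MMR} study the accumulation of information rents under delegation. \citet{Manea} studies competition and hold-up in resale networks with complete information.

\xhdr{Auctions with intermediaries.}
\citet{FMMP} study one tier of competing intermediaries. \citet{BCG} characterize an equilibrium of multi-tier networks within a practical class of mechanisms. The idea of passing virtual values upward comes from this literature and from \citet{MM}; Section~\ref{sec:eq} adapts it to unrestricted mechanisms and irregular distributions. Besides \citet{Bai}, both \citet{ABGP} and \citet{Liu} prove approximation guarantees for one tier. The latter two assume strong regularity, which gives rise to the constant $(1-\beta)^{1/\beta}$. Here the same constant appears without distributional assumptions, through a form of Hardy's inequality \citep{HLP}. A distribution-free factor $\ee$ for a single monopolist appears in \citet{Tamuz}.

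\xhdr{Thresholds in networks.}
The closest phenomenon is due to \citet{KR}; see also \citet{Arcaute}. In their query incentive networks, nodes of a random tree pass on shrinking offers for a rare answer, at a known cost per hop. The required reward changes from polynomial to logarithmic in the rarity at branching factor $2$. That threshold concerns one cost structure and posted offers. Ours is the threshold over all private cost distributions, with optimal mechanisms, on arbitrary trees. We use the theorem of \citet{Lyons} to pass from percolation to branching numbers.

\section{Preliminaries}

\subsection{The Hierarchical Model}

A \emph{hierarchy} is a finite rooted tree $T$ with at least one edge. The root $o$ is the \emph{principal}, the leaves are \emph{agents}, and the other nodes are \emph{intermediaries}. We call every non-leaf $v$ a \emph{designer} and write $\ch(v)$ for her children.

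The principal has one task. Agent $i$ can perform it at a private cost $c_i\ge0$. Costs are independent, with publicly known distributions, and everyone is risk-neutral. Until Section~\ref{sec:general}, all agents have the same outcome distribution, with expected reward $r>0$. Outcome-contingent payments then matter only through their expectations. Agent $i$'s \emph{contribution} is $w_i=r-c_i$.

\xhdr{Mechanisms.}
First, the designers commit to mechanisms, from the top down. The mechanism of $v$ gives each child a message set. It maps their messages, possibly at random, to three things: the message that $v$ sends to her parent, the child who gets the task if $v$ is awarded it, and integrable payments to the children. Each child may \emph{decline}, and then receives neither the task nor a transfer. If all children decline, so does $v$. Only the descendants of $v$ see her mechanism. Second, costs are drawn, messages travel up, and the task and payments travel down.

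\xhdr{Equilibrium.}
Fix all behavior outside the subtree of a node $u$. Each message gives $u$ an \emph{option} $(x,y)$: a probability $x$ of being awarded the task and an expected payment $y$. The set of options is her \emph{menu}, and it contains $(0,0)$. By independence, the menu does not depend on anything learned within her subtree. An option is \emph{optimal for cost $c$} if it maximizes $y-cx$ over the menu.

We define \emph{responses} to a menu by backward induction. An agent's response is the distribution of an option that is optimal for her cost. A designer chooses a mechanism and a message distribution for each child, subject to each child playing a response to the menu that this child then faces. Her response is the distribution of her own option under a choice that maximizes her expected profit. An \emph{equilibrium} is such a choice for the principal, whose menu is $\{(0,0),(1,r)\}$. Her utility is denoted by $U^*$.

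\subsection{Model Discussion}

With a single intermediary, this is the model of \citet{Bai} for identical outcome distributions. The right to decline after hearing from one's subordinates plays the role of limited liability. Without it, a designer could charge up-front fees and recover the intermediaries' rents \citep{MMR}. As usual in mechanism design, a designer selects among the continuation equilibria of her mechanism. Section~\ref{sec:general} shows that the percolation guarantee does not rely on this convention.

\subsection{Optimal Procurement}

We identify a cost $C\ge0$ with its left-continuous quantile function $C(q)$, and write $\xi$ for an independent uniform variable on $[0,1]$. The \emph{payment curve} is $qC(q)$. The (ironed) \emph{virtual cost} $\psi(q)$ is the left derivative of its convex envelope. The cost is \emph{regular} if the payment curve is convex. The function $\psi$ is nondecreasing and constant across each atom, so it is also a function of the cost. Moreover,
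\begin{equation}\label{eq:avg}
\E\,\psi(q\xi)\ \le\ C(q)\ \le\ \psi(q).
\end{equation}

\begin{lemma}[\citealp{Myerson}; see also \citealp{BR}]\label{lem:myerson}
(i) If a random option $(x,y)$ from a menu is almost surely optimal for cost $C$, then $\E y\ge\E[x\psi]$.
(ii) Let $\chi:[0,\infty)\to[0,1]$ be nonincreasing with $\E[\chi(\psi)\psi]<\infty$. Then the allocation $\chi(\psi)$ has a truthful, individually rational payment rule with expected payment $\E[\chi(\psi)\psi]$.
\end{lemma}

Bounded support is not needed. A monotone allocation is a mixture of posted prices. A price accepted with probability $q$ costs at least $qC(q)\ge\int_0^q\psi$. Equality is attained for the sets $\{\psi\le t\}$ and $\{\psi<t\}$, since these end where the payment curve meets its envelope.

\subsection{Notation}

For $\beta<1$ with $\beta\ne0$, let
\[
\rho_\beta=(1-\beta)^{1/\beta}.
\]
Then $\rho_\beta<1/\ee$ for $\beta>0$, $\rho_\beta>1/\ee$ for $\beta<0$, and $\rho_\beta\to1/\ee$ as $\beta\to0$. In \emph{$\rho$-percolation}, each edge is kept independently with probability $\rho$, and $\theta_T(\rho)$ is the probability that $o$ is connected to a leaf.

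For an infinite, locally finite, leafless tree $T$, let $T_k$ be its truncation at depth $k$. Its \emph{branching number} $\br(T)$ is the supremum of the $\lambda$ with $\inf_\Pi\sum_{v\in\Pi}\lambda^{-\mathrm{depth}(v)}>0$, where $\Pi$ ranges over sets separating $o$ from infinity. The $d$-ary tree has branching number $d$.

\begin{lemma}[\citealp{Lyons}]\label{lem:lyons}
The probability that $o$ is connected to infinity, $\lim_k\theta_{T_k}(\rho)$, is positive if $\rho\cdot\br(T)>1$ and zero if $\rho\cdot\br(T)<1$.
\end{lemma}

A hierarchy is \emph{balanced} if nodes of equal depth have equally many children. A contribution distribution $F$ is \emph{MHR} if its support is an interval on which $-\ln(1-F)$ is convex, with an atom allowed only at the top.

\section{Equilibrium of the Hierarchy}\label{sec:eq}

Define \emph{effective costs} from the leaves up. For an agent, $C_i=c_i$. For a designer,
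\begin{equation}\label{eq:rec}
C_v=\min_{u\in\ch(v)}\psi_u ,
\end{equation}
where the $\psi_u$ are the virtual costs of the independent variables $C_u$.

\begin{theorem}[Equilibrium characterization]\label{thm:eq}
An equilibrium exists. In every equilibrium, $U^*=\E(r-C_o)^+$, and the task is performed with probability between $\Pr[C_o<r]$ and $\Pr[C_o\le r]$.
\end{theorem}

\xhdr{Proof overview of Theorem~\ref{thm:eq}.}
The theorem is the case $v=o$ of the next proposition, which says that a subtree behaves like a single agent. The proof is in Appendix~\ref{apx:eq}.

\begin{proposition}\label{prop:eq}
Let node $v$ face a menu for which $V(c)=\sup_{(x,y)}(y-cx)$ is finite.
\begin{enumerate}
\item[(a)] The supremum of her profit is $\E V(C_v)$. Every response can be coupled with $C_v$ so that the option is almost surely optimal for cost $C_v$.
\item[(b)] If the option $s(C_v)$ is almost surely optimal for cost $C_v$ and has integrable payment, then its distribution is a response.
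\end{enumerate}
\end{proposition}

\section{Impact of the Hierarchy and the Threshold at \texorpdfstring{$\ee$}{e}}

We use the benchmarks of \citet{Bai}, in which the principal deals with all agents directly.

\begin{definition}
The first-best benchmark is $\FB=\E\max_i w_i^+$, and the second-best benchmark is $\SB=\E(r-\min_i\psi_i)^+$, where $i$ ranges over the agents. We set $\poa=\FB/U^*$ and $\podm=\SB/U^*$. We write $\poa_\kappa(T)$ and $\podm_\kappa(T)$ for their suprema over all instances on $T$ whose contributions lie in a common interval $[\wl,\wu]$ with $0<\wl\le\wu\le\kappa\wl$.
\end{definition}

Throughout, we exclude the trivial case $\FB=0$.

\subsection{Comparison under General Distributions}

\begin{theorem}[Percolation characterization]\label{thm:perc}
For every hierarchy $T$ and all $\kappa>1$, $\beta\in(0,1)$ and $s>0$,
\[
\frac1\kappa\Big(\frac{\kappa-1}{2\kappa}\Big)^{1/s}\frac{1}{\theta_T(\rho_{-s})}
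\ \le\ \podm_\kappa(T)\ \le\ \poa_\kappa(T)\ \le\
\frac{\kappa^{1/\beta}}{\rho_\beta}\cdot\frac1{\theta_T(\rho_\beta)} .
\]
The lower bound holds for regular agents, who are i.i.d.\ if $T$ is balanced.
\end{theorem}

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $T$ be an infinite, locally finite, leafless tree.
\begin{enumerate}
\item[(i)] If $\br(T)>\ee$, then $\sup_k\poa_\kappa(T_k)<\infty$ for every $\kappa$. Moreover, for i.i.d.\ agents with any fixed cost distribution, the PoA of $T_k$ tends to $1$.
\item[(ii)] If $\br(T)<\ee$, then $\podm_\kappa(T_k)\to\infty$ for every $\kappa>1$.
\end{enumerate}
\end{theorem}

\xhdr{Implications.}
We have $3\rho_{1/6}=3(5/6)^6>1$. So every hierarchy in which each designer has at least three children has $\poa_\kappa=O(\kappa^6)$, whatever its depth. On the binary tree of depth $k$, we have $\theta_T(\rho_{-1/2})\le(8/9)^k$, and the loss is exponential. That loss is not a transfer to the intermediaries. In our construction the probability of trade vanishes, so total welfare has the same threshold.

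\xhdr{Proof overview of Theorems~\ref{thm:perc} and~\ref{thm:threshold}.}
Let $Q_v(p)$ be the probability that $v$ delivers at price $r-p$. We track the potential $\int\min\{1,(Q_v(p)/a)^\beta\}\dd p$. A markup cannot lower it if the scale $a$ is multiplied by $\rho_\beta$. Competition preserves a lower bound on it if the children's scales are combined like probabilities of independent events. These are the two rules of percolation. Convergence to first best then follows because the surviving probability concentrates at the lowest cost, where it passes through further tiers without a markup. See Appendices~\ref{apx:perc} and~\ref{apx:threshold}.

The next theorem gives the rate of convergence. For i.i.d.\ agents, let $\wu$ be the top of the support of the contribution, and let $\FB(m)$ be the first-best benchmark with $m$ agents.

\begin{theorem}[Each tier costs a factor $\ee$ in market size]\label{thm:size}
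Let $d\ge3$ and $1\le\gamma<d/\ee$. There is $K=K(d,\gamma)$ such that, for every depth $k$ and every i.i.d.\ cost distribution, the complete $d$-ary hierarchy satisfies
\[
\wu-U^*\ \le\ K\big(\wu-\FB(\lfloor\gamma^k\rfloor)\big).
\]
For $\gamma>d/\ee$, no such $K$ exists.
\end{theorem}

The proof, in Appendix~\ref{apx:size}, follows the random quantile described in the introduction.

\subsection{Comparison under MHR Distributions}

For MHR contributions, the dependence on the support disappears, but the threshold remains.

\begin{theorem}\label{thm:mhr}
Consider i.i.d.\ agents with nonnegative MHR contributions.
\begin{enumerate}
\item[(i)] For $d\ge3$, the PoA of a complete $d$-ary hierarchy is at most a constant depending only on $d$.
\item[(ii)] Let $\sigma>0$, and let costs have CDF $(c/r)^{1/\sigma}$ on $[0,r]$. In a balanced hierarchy of depth $k$ with $n$ agents, the task is performed with probability at most $n\rho_{-\sigma}^{\,k}$, and $U^*\le rn\rho_{-\sigma}^{\,k}$.
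\end{enumerate}
\end{theorem}

Thus, for each $\lambda<\ee$, a single MHR distribution makes all balanced hierarchies with $n\le\lambda^k$ collapse exponentially. Taking $\sigma=1/2$ gives Example~\ref{ex:intro}.

\xhdr{Proof overview of Theorem~\ref{thm:mhr}.}
Part (i) combines the potential with the exponential tail of an MHR distribution. For part (ii), all effective costs turn out to be series with nonnegative coefficients, so ironing never occurs. See Appendix~\ref{apx:mhr}.

\section{Restricted Mechanisms and Heterogeneous Outcomes}\label{sec:general}

Now let agents have different outcome distributions, with expected rewards $r_i\in[r_{\min},r_{\max}]$, where $r_{\min}>0$, and contributions $w_i=r_i-c_i$. An intermediary can then shirk by choosing a cheap agent of low quality. A \emph{linear contract} $\alpha$ pays an $\alpha$ fraction of the realized reward.

We do not fix a mechanism space or an equilibrium selection. A \emph{plan} of a designer is any arrangement that she can sustain within her subtree when she is free to deliver or decline. It has a delivery probability $N$, an expected reward $S$, and an expected expenditure $Y$. As in a principal--agent problem, plans are her hidden actions, and the set of plans does not depend on the contract she is offered.

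\begin{assumption}\label{asp}
(a) For each $\alpha\in[0,1]$, a designer who is offered $\alpha$ uses a plan maximizing $\alpha S-Y$; the principal has $\alpha=1$.
(b) In every plan, $Y$ is at least the expected cost incurred by the agents.
(c) Each designer may offer a common linear contract to her children in some order, until one accepts.
\end{assumption}

Part (b) reflects voluntary participation. With identical outcome distributions, part (c) is anonymous pricing.

\begin{theorem}\label{thm:general}
Suppose Assumption~\ref{asp} holds. If all contributions are at least $r_{\max}/\kappa$, then for every $\beta\in(0,1)$,
\[
\poa\le\frac{\kappa^{1+1/\beta}}{\rho_\beta\,\theta_T(\rho_\beta)} .
\]
If all $r_i$ are equal, then the upper bound of Theorem~\ref{thm:perc} and Theorems~\ref{thm:threshold}(i) and~\ref{thm:mhr}(i) hold unchanged.
\end{theorem}

The proof is in Appendix~\ref{apx:general}.

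\section{Complementary Inputs}

We return to unrestricted mechanisms and let a firm need several inputs, as in the supply networks of \citet{EGL}. The children of each designer are partitioned into at most $m$ groups. To fill an order, she must place an order with one child from \emph{every} group, so she declines if a whole group does. An agent fills an order at her cost. The principal earns $r$ if her own order is filled.

Let $B$ be the expected total cost of the agents used when every designer picks a uniformly random child from each group. This benchmark includes no information rents.

\begin{theorem}\label{thm:complements}
There is an absolute constant $K$ with the following property. If every group has at least $d\ge K\ln(2m)$ members, then at any depth and for any independent costs with finite means,
\[
U^*\ \ge\ r-(1+K/d)\,B .
\]
\end{theorem}

The proof is in Appendix~\ref{apx:complements}. We have not optimized $K$.

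\section{Conclusions and Future Work}

Whether markups can destroy a deep hierarchy is decided by comparing its branching number with $\ee$. Above that value, competition offsets the accumulation of rents for every i.i.d.\ cost distribution.

Several questions remain. Our bounds do not decide the critical case $\br(T)=\ee$. We do not know whether the $\log m$ in Theorem~\ref{thm:complements} is necessary. Finally, networks in which intermediaries share subcontractors need a different analysis, since rivals then hold correlated information.

\appendix
\section{Missing Proofs}

\subsection{Proof of Proposition~\ref{prop:eq}}\label{apx:eq}

Both claims hold for agents by definition. Let $v$ be a designer, and assume them for her children.

\xhdr{Upper bounding the profit.}
Take any feasible choice of $v$, and let $(x,y)$ be her random option. By (a), couple each child's message with a cost $C_u$ for which it is optimal, independently across children. Let $x_u$ be the probability that $u$ gets the task, given all messages and the randomness of $v$'s mechanism. Then $\sum_u x_u=x$. By independence and Lemma~\ref{lem:myerson}(i), $v$ pays at least $\sum_u\E[x_u\psi_u]\ge\E[xC_v]$. Hence her profit is at most
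\begin{equation}\label{eq:profit}
\E[y-xC_v]\le\E V(C_v).
\end{equation}

\xhdr{Attaining the bound.}
Let $s(c)=(\chi(c),y(c))$ be as in (b). Optimality makes $\chi$ nonincreasing and gives $c\chi(c)\le y(c)$. Let $v$ ask each child for a cost, disallowing a suitable null set of reports. She computes the smallest virtual cost $z$, chooses $s(z)$, and designates the minimizer, breaking ties in a fixed order.

Each child's interim allocation is a nonincreasing function of her virtual cost. Pay her as in Lemma~\ref{lem:myerson}(ii). By (b) for the children, reports distributed as $C_u$ are responses. The total expected payment is $\E[\chi(C_v)C_v]$, so the profit is $\E V(C_v)$. This proves (b).

For an arbitrary menu, apply this construction to an increasing sequence of finite submenus with dense union. By monotone convergence, the supremum of the profit is $\E V(C_v)$. Any response must therefore give equality in \eqref{eq:profit}. This proves (a). \qed

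\subsection{Proof of Theorem~\ref{thm:perc}}\label{apx:perc}

For $p\ge0$, define
\[
Q_v(p)=\Pr[C_v<r-p],\qquad D_v(p)=1-\prod_{u\in\ch(v)}\big(1-\min\{1,Q_u(p)\}\big).
\]
These functions are nonincreasing, are bounded, and have bounded support. We have $U^*=\int_0^\infty Q_o$, and
\begin{align}
Q_i(p)&\ge\Pr[w_i>p] &&\text{for agents } i,\tag{S1}\\
\int_p^\infty Q_v&\ge(t-p)D_v(t) &&\text{for designers $v$ and }0\le p\le t,\tag{S2}\\
\int_p^\infty Q_v&\le\E\max_i(w_i-p)^+ &&\text{for all }v.\tag{S3}
\end{align}
The left side of (S2) is the optimal profit of $v$ at price $r-p$. The right side is her profit from posting the price $r-t$ to her children. Property (S3) follows from $\psi\ge C$. The upper bound uses only these facts.

Fix $\beta\in(0,1)$ and $\rho=\rho_\beta$. Let $Z$ have CDF $g(z)=\min\{1,z^\beta\}$, and write $\succeq$ for stochastic dominance. Since $\Pr[\xi Z\le z]\le\E(z/\xi)^\beta=(z/\rho)^\beta$, we have
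\begin{equation}\label{eq:dom}
\xi Z\succeq\rho Z .
\end{equation}
For $a\in(0,1]$, define the potential
\[
\Phi_a(Q)=\int_0^\infty g\big(Q(p)/a\big)\dd p .
\]

\begin{lemma}[Markup]\label{lem:markup}
For every designer $v$, $\Phi_{\rho a}(Q_v)\ge\Phi_a(D_v)$.
\end{lemma}

\begin{proof}
Let $X(q)$ and $Y(q)$ be the lengths of the intervals $\{p:Q_v(p)>q\}$ and $\{p:D_v(p)>q\}$. By Fubini's theorem, $\Phi_a(Q_v)=\E X(aZ)$ and $\Phi_a(D_v)=\E Y(aZ)$.

We claim that $Y(q)\le\E X(q\xi)$. Put $p=X(q)$. If $Y(q)\le p$, the claim holds because $X$ is nonincreasing. Otherwise take $t\in(p,Y(q))$. Then $D_v(t)>q$, and (S2) gives
\[
(t-p)q\le\int_p^\infty Q_v=\int_0^\infty(X(z)-p)^+\dd z=\int_0^q(X(z)-p)\dd z .
\]
Thus $t\le\E X(q\xi)$, which proves the claim. By the claim and \eqref{eq:dom},
\[
\E Y(aZ)\le\E X(a\xi Z)\le\E X(\rho aZ).\qedhere
\]
\end{proof}

\begin{lemma}[Competition]\label{lem:comp}
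Let $b_u\in[0,1]$ for $u\in\ch(v)$, and let $a=1-\prod_u(1-b_u)>0$. If $\Phi_{b_u}(Q_u)\ge t$ whenever $b_u>0$, then $\Phi_a(D_v)\ge t$.
\end{lemma}

\begin{proof}
Discard the children with $b_u=0$ and order the rest. Fix $p$, and put $z_u=\min\{1,Q_u(p)/b_u\}$. Then
\[
D_v(p)\ge\sum_u b_uz_u\prod_{j<u}(1-b_jz_j)\ge a\sum_u\lambda_uz_u,
\qquad\text{where }\lambda_u=\frac{b_u}{a}\prod_{j<u}(1-b_j).
\]
The weights $\lambda_u$ sum to $1$ and do not depend on $p$. Since $g$ is concave and nondecreasing, $g(D_v(p)/a)\ge\sum_u\lambda_u\,g(Q_u(p)/b_u)$. Now integrate over $p$.
\end{proof}

\begin{lemma}\label{lem:key}
Fix $t>0$. Let $a_v$ be the probability, over the costs and an independent $\rho$-percolation, that $v$ is connected to an agent $i$ in her subtree with $w_i\ge t$. If $a_v>0$, then $\Phi_{\rho a_v}(Q_v)\ge t$.
\end{lemma}

\begin{proof}
For an agent, (S1) gives $Q_i(p)\ge a_i$ for all $p<t$. For a designer, $a_v=1-\prod_u(1-\rho a_u)$. By induction and Lemma~\ref{lem:comp}, $\Phi_{a_v}(D_v)\ge t$. Now apply Lemma~\ref{lem:markup}.
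\end{proof}

\xhdr{Upper bounding PoA.}
Take $t=\wl$, so that $a_o=\theta_T(\rho)$. By (S3), $Q_o$ vanishes above $\wu$. Lemma~\ref{lem:key} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\wl\le\int_0^{\wu}\Big(\frac{Q_o(p)}{\rho a_o}\Big)^\beta\dd p\le\wu\Big(\frac{U^*}{\rho a_o\wu}\Big)^\beta .
\end{equation}
Hence $U^*\ge\rho a_o\kappa^{-1/\beta}\wu$. Since $\SB\le\FB\le\wu$, the last two inequalities of the theorem follow.

\xhdr{Lower bounding PoDM.}
Now let $\rho=\rho_{-s}$, and let $a_v$ be the probability that $v$ is connected to a leaf of her subtree. Thus $a_i=1$ for agents. Put
\[
\varepsilon=a_o\Big(\frac{2\kappa}{\kappa-1}\Big)^{1/s}.
\]
We must show that $\podm_\kappa(T)\ge1/(\kappa\varepsilon)$. This is trivial if $\varepsilon\ge1$, so assume $\varepsilon<1$.

For $u\in\ch(v)$, set
\[
\tau_u=\frac{\ln(1-\rho a_u)}{\ln(1-a_v)},\qquad h_u(q)=1-(1-q)^{1/\tau_u}.
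\]
The $\tau_u$ sum to $1$. Each $h_u$ is concave, with $h_u(0)=0$ and $h_u(\rho a_u)=a_v$. Define nondecreasing functions from the root down by
\[
C_o(q)=2r\cdot\mathbf 1[q>\varepsilon],\qquad \psi_u=C_v\circ h_u,\qquad C_u(q)=\frac1q\int_0^q\psi_u .
\]
Give each agent $i$ the cost quantile function $C_i$. If $T$ is balanced, these are identical.

These functions are the effective costs of the resulting instance. Indeed, $qC_u(q)$ is convex with derivative $\psi_u$, so $C_u$ is regular with virtual cost $\psi_u$. For independent uniform $q_u$,
\[
\Pr\big[\min_uh_u(q_u)>z\big]=\prod_u(1-z)^{\tau_u}=1-z .
\]
So $\min_u\psi_u(q_u)$ has quantile function $C_v$, as \eqref{eq:rec} requires. By Theorem~\ref{thm:eq}, $U^*=\varepsilon r$, and the task is performed with probability $\varepsilon$.

It remains to bound the agents' costs. Extend all functions to arguments above $1$ by their value at $1$. Let $W\ge1$ satisfy $\Pr[W>z]=z^{-s}$ for $z\ge1$. Since $\Pr[\xi W>z]\le\E(\xi/z)^s=(\rho/z)^s$, we have $\rho W\succeq\xi W$. Concavity gives $h_u(\rho a_uW)\le a_vW$. Therefore
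\[
\E C_u(a_uW)\le\E\psi_u(a_u\xi W)\le\E\psi_u(\rho a_uW)\le\E C_v(a_vW).
\]
Chaining these inequalities from agent $i$ to the root gives
\[
C_i(1)\le\E C_o(a_oW)=2r(a_o/\varepsilon)^s=r(1-1/\kappa).
\]
So all contributions lie in $[r/\kappa,r]$. A posted price then shows $\SB\ge r/\kappa$, and hence $\podm\ge1/(\kappa\varepsilon)$. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{apx:threshold}

If $\br(T)<\ee$, choose $s$ with $\rho_{-s}\br(T)<1$. If $\br(T)>\ee$, choose $\beta\in(0,1)$ with $\rho_\beta\br(T)>1$. Theorem~\ref{thm:perc} and Lemma~\ref{lem:lyons} then give (ii) and the first claim of (i).

For the second claim, let $\rho=\rho_\beta$, and let $\wu>0$ be the top of the support. Let $\theta_v$ be the probability that $v$ is connected to infinity within her subtree, so $\theta_o>0$. A superscript $k$ refers to $T_k$. Define
\[
A_v=\inf_{0\le p<\wu}\ \liminf_{k\to\infty}Q_v^k(p).
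\]

\xhdr{Step 1: $A_v\ge\rho\theta_v$.}
Fix $0\le p<t<\wu$, and let $\pi=\Pr[w_i\ge t]>0$. Let $N_k$ count the depth-$k$ descendants of $v$ whose parent is connected to $v$. For any $M$, the cluster below $v$ ends exactly at depth $k-1$ with probability at least $(1-\rho)^M\Pr[1\le N_k\le M]$. These events are disjoint for different $k$, so $\Pr[1\le N_k\le M]\to0$. Hence the probability in Lemma~\ref{lem:key}, namely $a_v^k=1-\E(1-\rho\pi)^{N_k}$, satisfies $\liminf_ka_v^k\ge\theta_v$. That lemma gives
\[
t\le p+(\wu-p)\big(Q_v^k(p)/(\rho a_v^k)\big)^\beta .
\]
Let $k\to\infty$ and then $t\to\wu$.

\xhdr{Step 2: $A_o=1$.}
By (S2) and (S3), $(\wu-p)Q_v^k(p)\ge(t-p)D_v^k(t)$. Taking the same limits gives $1-A_v\le\prod_{u\in\ch(v)}(1-A_u)$. Iterate down to depth $L$. A union bound gives $\theta_o\le\rho^L\sum_{\mathrm{depth}(v)=L}\theta_v$, so by Step~1,
\[
1-A_o\le\prod_{\mathrm{depth}(v)=L}(1-\rho\theta_v)\le\exp\big(-\rho^{1-L}\theta_o\big).
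\]
Letting $L\to\infty$ shows $A_o=1$. By bounded convergence, $U^*\to\wu$. Finally, $U^*\le\FB\le\wu$. \qed

\subsection{Proof of Theorem~\ref{thm:mhr}}\label{apx:mhr}

We use the following observation here and in the next proof. Let $d\ge3$ and $1<\lambda<d/\ee$. Choose $\beta\in(0,1)$ so that $\rho=\rho_\beta$ satisfies $d\rho>\lambda$. Then there is $a_*\in(0,1)$ such that
\begin{equation}\label{eq:growth}
1-(1-\rho a)^d\ge\min\{\lambda a,a_*\}\qquad\text{for all }a\in[0,1].
\end{equation}

\xhdr{Part (i).}
Fix such a $\lambda$, and put $n=d^k$ and $\eta=\ln\lambda/\ln d$. Let $f(z)$ be the contribution at upper quantile $n^{-z}$, and let $\mu=f(1)$. By MHR, $f$ is nonnegative, nondecreasing and concave. So $f(\eta)\ge\eta\mu$, and $f(z)\le z\mu$ for $z\ge1$. In particular $\mu>0$, and
\[
\Pr[w_i\ge\eta\mu]\ge\lambda^{-k},\qquad \Pr[\max_iw_i>z\mu]\le n^{1-z}\le3^{1-z}\quad(z\ge1).
\]
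The first bound, \eqref{eq:growth} and Lemma~\ref{lem:key} give $\Phi_a(Q_o)\ge\eta\mu$ for $a=\rho a_*$. The second gives $\FB\le2\mu$. With (S3), it also gives
\[
\mu\,Q_o(z\mu)\le\int_{(z-1)\mu}^\infty Q_o\le\mu\,3^{2-z}\qquad(z\ge2).
\]
Choose $M\ge2$, depending only on $d$, with $\int_M^\infty(3^{2-z}/a)^\beta\dd z\le\eta/2$. By Jensen's inequality,
\[
\frac{\eta\mu}2\le\int_0^{M\mu}(Q_o/a)^\beta\le M\mu\Big(\frac{U^*}{aM\mu}\Big)^\beta .
\]
Thus $U^*\ge aM(\eta/2M)^{1/\beta}\mu$, which proves (i).

\xhdr{Part (ii).}
The contribution has hazard rate $1/(\sigma(r-w))$, so it is MHR. We show that every effective cost has the form
\[
C(q)=\sum_{j\ge0}b_jq^{\sigma+j},\qquad b_j\ge0,\quad 0<q<1 .
\]
For agents, $C(q)=rq^\sigma$. A cost of this form is regular, with $\psi(q)=\sum_jb_j(1+\sigma+j)q^{\sigma+j}$. The minimum of $d$ independent copies of $\psi$ has quantile function $\psi(\zeta(q))$, where $\zeta(q)=1-(1-q)^{1/d}$. Now
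\[
\frac{q}{d\,\zeta(q)}=\frac1d\sum_{j=0}^{d-1}(1-q)^{j/d}=1-H(q).
\]
By the binomial series, $H$ has nonnegative coefficients, $H(0)=0$, and $H<1$ on $[0,1)$. So for $t>0$, the function $\zeta(q)^t=(q/d)^t(1-H(q))^{-t}$ is $(q/d)^t$ times a series with nonnegative coefficients and constant term $1$.

The form is therefore preserved, and a tier with $d$ children per designer multiplies $b_0$ by $(1+\sigma)d^{-\sigma}$. At the root,
\begin{equation}\label{eq:power}
C_o(q)\ge r(1+\sigma)^k(q/n)^\sigma .
\end{equation}
Hence $\Pr[C_o\le r]\le n(1+\sigma)^{-k/\sigma}=n\rho_{-\sigma}^{\,k}$. Now apply Theorem~\ref{thm:eq}. \qed

\subsection{Proof of Theorem~\ref{thm:size}}\label{apx:size}

\xhdr{Reduction to a random quantile.}
Let $m=\lfloor\gamma^k\rfloor$. Let $R_0$ be the minimum of $m$ independent uniform variables, and let $R_{j+1}=1-(1-\xi_jR_j)^d$ with independent uniform $\xi_j$. Write $C_j$ for the effective cost at height $j$. Since $C_{j+1}(1-(1-q)^d)=\psi_j(q)$, inequality \eqref{eq:avg} gives
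\[
\E[C_{j+1}(R_{j+1})\mid R_j]\le C_j(R_j).
\]
The function $\ell(c)=\wu-(r-c)^+$ is concave and nondecreasing, and it is nonnegative on all effective costs. By Jensen's inequality,
\[
\E\,\ell(C_k(R_k))\le\E\,\ell(C_0(R_0))=\wu-\FB(m),
\qquad\text{while}\qquad
\E\,\ell(C_k(\xi))=\wu-U^* .
\]
As $\ell\circ C_k$ is nonnegative and nondecreasing, it suffices to show $\Pr[R_k>z]\ge(1-z)/K$ for $z\in(0,1)$. With $\Lambda_j=-\ln(1-R_j)$, this reads
\begin{equation}\label{eq:goal}
\Pr[\Lambda_k>t]\ge\ee^{-t}/K\qquad\text{for all }t>0 .
\end{equation}

\xhdr{Reaching a constant quantile.}
Take $\lambda\in(\gamma,d/\ee)$, with $\beta,\rho,a_*$ as in \eqref{eq:growth} and $Z$ as in \eqref{eq:dom}. We have $R_0\succeq Z/m$. If $R_j\succeq aZ$ with $a\le1$, then \eqref{eq:dom}, concavity and \eqref{eq:growth} give
\[
R_{j+1}\succeq1-(1-\rho aZ)^d\ge\min\{\lambda a,a_*\}\,Z .
\]
Put $j_0=\lceil k\ln\gamma/\ln\lambda\rceil$ and $t_0=a_*/2$. For $j\ge j_0$ we get $R_j\succeq a_*Z$, and so
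\begin{equation}\label{eq:const}
\Pr[\Lambda_j>t_0]\ge1-2^{-\beta}.
\end{equation}

\xhdr{The tail.}
Let $y=\ee^{-t/d}$ and $\nu=3/(2d)\le1/2$. The event $\Lambda_{j+1}>t$ occurs if $R_j>1-y^{3/2}$ and $\xi_j\ge(1-y)/(1-y^{3/2})$. The first condition is $\Lambda_j>\nu t$. The second has probability $y/(1+\sqrt y+y)\ge y/3$. Iterating $i\le k$ times,
\begin{equation}\label{eq:iter}
\Pr[\Lambda_k>t]\ge3^{-i}\exp\big(-\tfrac23(1-2^{-i})t\big)\Pr[\Lambda_{k-i}>\nu^it].
\end{equation}

First take $i=k$. The last factor is $\exp(-m\nu^kt)$, where $m\nu^k\le(3/2\ee)^k$. For all $k\ge1$, we have $\frac23(1-2^{-k})+(3/2\ee)^k\le0.9$. So $\Pr[\Lambda_k>t]\ge3^{-k}\ee^{-0.9t}$. This proves \eqref{eq:goal} when $t\ge11k$, and for all $t$ when $k$ is bounded.

For large $k$, we have $t_02^{k-j_0}\ge11k$. Given $t<11k$, take the least $i\ge0$ with $2^{-i}t\le t_0$. Then $k-i\ge j_0$ and $3^i\le\max\{1,(2t/t_0)^2\}$. By \eqref{eq:const} and \eqref{eq:iter},
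\[
\Pr[\Lambda_k>t]\ge\frac{(1-2^{-\beta})\,\ee^{-2t/3}}{\max\{1,(2t/t_0)^2\}},
\]
which implies \eqref{eq:goal}.

\xhdr{Tightness.}
Let $\gamma>d/\ee$. Choose $\sigma\in(0,1)$ with $\gamma>d\rho_{-\sigma}$, and use the costs of Theorem~\ref{thm:mhr}(ii). Then $\wu=r$, and by Jensen's inequality $r-\FB(m)\le r(m+1)^{-\sigma}\le r\gamma^{-k\sigma}$. By \eqref{eq:power} at $q=1/2$,
\[
r-U^*\ge\tfrac r4\min\big\{1,(d\rho_{-\sigma})^{-k\sigma}\big\}.
\]
The ratio of $r-U^*$ to $r-\FB(m)$ therefore tends to infinity. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{apx:general}

Let $N_v(\alpha)$, $S_v(\alpha)$ and $\Pi_v(\alpha)$ be the delivery probability, expected reward and profit of $v$ under contract $\alpha$. By Assumption~\ref{asp}(a), $\Pi_v$ is convex with bounded subgradient $S_v$. By (b) and (c), $\Pi_v(0)=0$. Define $Q_v(p)=S_v(1-p)/r_{\min}$ for $p<1$, and $Q_v(p)=0$ otherwise. Then $Q_v$ is nonincreasing, and
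\[
\Pi_v(1-p)=r_{\min}\int_p^\infty Q_v\qquad(0\le p\le1).
\]
Property (S1) holds with $w_i/r_i$ in place of $w_i$.

To check (S2) for $t<1$, let $v$ offer the contract $1-t$ to her children in order. Put $q_u=\min\{1,Q_u(t)\}$. Every delivery has expected reward at least $r_{\min}$, so $N_u(1-t)\le q_u$. The expected reward of this plan is therefore
\[
\sum_uS_u(1-t)\prod_{j<u}\big(1-N_j(1-t)\big)\ge r_{\min}\sum_uq_u\prod_{j<u}(1-q_j)=r_{\min}D_v(t).
\]
Under contract $1-p$, she keeps a $t-p$ fraction of it. This gives (S2).

So Lemma~\ref{lem:key} applies. Since $w_i/r_i\ge1/\kappa$, the argument of \eqref{eq:jensen} on $[0,1]$ yields
\[
U^*\ge r_{\min}\,\rho_\beta\,\theta_T(\rho_\beta)\,\kappa^{-1/\beta}.
\]
Also $\FB\le r_{\max}\le\kappa r_{\min}$, which proves the first claim.

If all rewards are equal, normalize them to $1$. Then $Q_v\le1$, and Assumption~\ref{asp}(b) gives (S3). The proofs of the three listed results used only (S1)--(S3) and $U^*=\int Q_o$. \qed

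\subsection{Proof of Theorem~\ref{thm:complements}}\label{apx:complements}

Replace \eqref{eq:rec} by $C_v=\sum_G\min_{u\in G}\psi_u$, where $G$ ranges over the groups of $v$. The proof of Proposition~\ref{prop:eq} still applies. The payment bound holds group by group. In the optimal mechanism, $v$ chooses $s(C_v)$ and designates the minimizer in each group. Hence $U^*\ge r-\E C_o$.

Let $B_i=\E c_i$ and $B_v=\sum_G|G|^{-1}\sum_{u\in G}B_u$, so that $B=B_o$. Set
\[
K=4\cdot10^4,\qquad M=\lfloor\ee^{d/10^4}\rfloor\ge(2m)^4,\qquad \varepsilon=1/\ln M,\qquad\beta=1-\varepsilon .
\]
Then $10^4/d\le\varepsilon\le\min\{1/2,K/2d\}$. Let $Z$ have CDF $z^\beta$ on $[0,1]$. Let $V_1$ equal $\xi Z/2$ with probability $\varepsilon$, and $\xi$ otherwise. Let $V_2$ equal $\xi Z/M$ with probability $\varepsilon/(\ee M)$, and $\xi$ otherwise. Define $\Psi_j(C)=\E\,C(V_j)$.

We prove by induction that $\Psi_1(C_v)\le B_v$. This suffices, because then
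\[
\E C_o\le\Psi_1(C_o)/(1-\varepsilon)\le(1+K/d)B .
\]
For agents the claim holds since $V_1\le\xi$. The inductive step combines the next two inequalities.

\xhdr{Sums: $\Psi_1(\sum_jY_j)\le\sum_j\Psi_2(Y_j)$ for at most $M$ independent costs $Y_j$.}
We may assume finite means and, adding zeros, exactly $M$ terms. Let $S=\sum_jY_j$. Define $\Delta_C(q)=\E C-\E C(q\xi)$. This is nonincreasing in $q$, and it is at least $\E C-\E[C\mid\mathcal E]$ for every event $\mathcal E$ of probability $q$.

For $a\le1/M$, let $\mathcal E$ be the event that some $Y_j$ has quantile at most $a$. Its probability $b$ lies in $[Ma/2,Ma]$. By independence, $\E[(\E Y_j-Y_j)\mathbf 1_{\mathcal E}]=a(1-a)^{M-1}\Delta_{Y_j}(a)$. Thus
\[
\Delta_S(Ma/2)\ge\Delta_S(b)\ge\frac1{\ee M}\sum_j\Delta_{Y_j}(a).
\]
Put $a=Z/M$ and take expectations. The inequality follows from
\[
\Psi_1(S)=\E S-\varepsilon\,\E\Delta_S(Z/2),\qquad \Psi_2(Y)=\E Y-\frac{\varepsilon}{\ee M}\,\E\Delta_Y(Z/M).
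\]

\xhdr{Minima: $\Psi_2(\min_{u\in G}\psi_u)\le|G|^{-1}\sum_{u\in G}\Psi_1(C_u)$.}
Let $\xi'$ be another independent uniform variable. Let $g_1$, $g_2$ and $F_u$ be the CDFs of $\xi'V_1$, $V_2$ and $\psi_u$. Using \eqref{eq:avg},
\[
\Psi_1(C_u)\ge\int_0^\infty\big(1-g_1(F_u)\big),\qquad
\Psi_2\big(\min_u\psi_u\big)=\int_0^\infty\Big(1-g_2\big(1-\textstyle\prod_u(1-F_u)\big)\Big).
\]
The function $g_1$ is concave, being a mixture of CDFs of uniform distributions starting at $0$. Let $z$ be the average of the $F_u$ at a given point. By concavity and the AM--GM inequality, it suffices to show
\[
g_2(y)\ge g_1(z),\qquad\text{where }y=1-(1-z)^d .
\]

Suppose $z\ge2/d$. We have $g_2(y)\ge y$ and $\Pr[\xi\xi'>z]\ge(1-z)^2/2$. Hence
\[
1-g_2(y)\le(1-z)^d\le(1-z)^2/4\le1-g_1(z).
\]

Suppose $z<2/d$, so that $y\ge dz/3$. Since $\E\xi^{-\beta}=1/\varepsilon$,
\[
g_1(z)\le z^\beta/\varepsilon+\varepsilon(2z)^\beta/\varepsilon^2\le3z^\beta/\varepsilon .
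\]
We claim that $g_2(y)\ge y^\beta/12$. If $y\ge M^{-2}$, then $g_2(y)\ge y\ge\ee^{-2}y^\beta$. Otherwise, apply $\Pr[\xi Z\le t]\ge t^\beta(1-t^\varepsilon)/\varepsilon$ at $t=My\le1/M$. This gives $g_2(y)\ge(1-1/\ee)\ee^{-2}y^\beta\ge y^\beta/12$.

Finally, $(d/3)^\beta\ge\sqrt{3333}\;\varepsilon^{\varepsilon}/\varepsilon\ge36/\varepsilon$. Therefore $g_2(y)\ge(dz/3)^\beta/12\ge g_1(z)$. \qed

\end{document}
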